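\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{GIANT STOCHASTIC RESONANCE OF FERROMAGNETIC PARTICLES\\ DRIVEN ABOVE THE ANISOTROPY FIELD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study monodomain particles in an alternating field parallel to their easy axis, without any adiabatic, two-state or weak-field approximation. We prove that the response is largest at a finite, nonzero temperature for every amplitude and frequency. For a fixed amplitude below the anisotropy field, the signal-to-noise ratio has a ceiling independent of temperature and frequency. Above that field we find a different stochastic resonance, whose signal-to-noise peak diverges as the inverse frequency. We obtain in closed form the low-frequency limits of its resonance curve, power spectrum, residence-time distribution and mean first passage time.
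\end{abstract}

\maketitle

\section{Introduction}

Stochastic resonance (SR), the enhancement by noise of the response to a periodic force, was introduced by Benzi et al.\ \cite{Benzi} and is reviewed in ref.\ \cite{GHJM}. Its usual setting is a bistable system in which the force is too weak to remove the barrier. P\'erez-Madrid and Rub\'{\i} \cite{PMR} predicted the effect for monodomain ferromagnetic particles held in a solid matrix. They computed the power spectrum, the residence times and the mean first passage time in an adiabatic approximation.

Our aim is to treat their model without that approximation, and to show that it contains a much stronger resonance, which adiabatic rates cannot describe. Let $h_0$ be the amplitude in units of the anisotropy field, $\omega$ the reduced frequency, and $R$ the signal-to-noise ratio. We prove three statements.

(i) For every $h_0>0$ and $\omega>0$, the response at the driving frequency attains its absolute maximum at a finite, nonzero temperature.

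(ii) For $h_0<1$, $R$ is bounded by an explicit function of $h_0$ alone.

(iii) For $h_0>1$ and $\omega\to0$, $R$ has a maximum as a function of temperature, of height
\begin{equation}\label{peak}
R_r=\frac{48(h_0-1)^2}{\pi^2\omega}\,[1+o(1)] .
\end{equation}
This is our main result. We determine the shape of this peak and the statistics of the reversals that produce it.

The kinetic equation of the particles is due to Brown \cite{Brown}. It has been used to study SR in linear response at finite frequency \cite{RS}, and it has been solved numerically in strong fields \cite{RSGN,DK,CK}, where a nonmonotonic temperature dependence of the response is familiar. Weak-noise theories of escape under periodic forcing \cite{LRH,BG05,B21} concern rare activated transitions. For suprathreshold forcing of an ordinary double well, the known effects include resonant trapping \cite{AGMS} and a maximum of $R$ as a function of frequency \cite{Pankratov}.

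The mechanism behind (iii) is the delay of a swept instability. The control of this delay by very weak noise is well established \cite{TSM,SMM,BG02}, also in recurrent dynamics \cite{GE,LP}. So is the Gumbel law for the decay of an unstable state \cite{HHG}, which appears in spin-torque switching \cite{HSZ}. We borrow from these works the idea of a Gaussian seed that is amplified deterministically. To our knowledge, the resonance (\ref{peak}) and its spectrum have not been reported.

The paper is arranged as follows. Section II sets up the model. Section III deals with the power spectrum and contains the proofs of (i)--(iii). In section IV we obtain the distribution of residence times and the mean first passage time. Section V gives orders of magnitude and discusses the scope of the results.

\section{Ferromagnetic particles in an alternating field}

As in ref.\ \cite{PMR}, the particles do not interact and the field $H_0\sin\omega_0t$ lies along their easy axis. A particle of volume $V_p$, magnetization $M_s$ and anisotropy constant $K_a$ has the energy
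\begin{equation}
U=-M_sV_pH_0\,z\sin\omega_0t+K_aV_p(1-z^2),
\end{equation}
where $z$ is the cosine of the angle between the moment and the axis. The anisotropy field is $H_K=2K_a/M_s$. We measure time in the unit $t_u=(1+\alpha^2)/(\alpha|\gamma|H_K)$, where $\gamma$ is the gyromagnetic ratio and $\alpha$ the dimensionless Gilbert damping. This unit does not involve the temperature. We put
\begin{equation}
\epsilon=\frac{k_BT}{2K_aV_p},\quad h_0=\frac{H_0}{H_K},\quad \omega=\omega_0t_u,\quad h(t)=h_0\sin\omega t,\quad a=1-z^2 .
\end{equation}
Precession affects only the azimuth, and Brown's equation for the density of $z$ is
\begin{equation}\label{FP}
\partial_t\psi=-\partial_zJ,\qquad J=a\,[(z+h)\psi-\epsilon\,\partial_z\psi] .
\end{equation}

We shall use three equivalent It\^o equations. The first is
\begin{equation}\label{z}
dz=[a(z+h)-2\epsilon z]\,dt+\sqrt{2\epsilon a}\,dW .
\end{equation}
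With $z=\tanh u$ it becomes
\begin{equation}\label{u}
du=(\tanh u+h)\,dt+\sqrt{2\epsilon}\,\cosh u\,dW .
\end{equation}
Finally, $e^u$ may be realized as the modulus of a planar (stereographic) vector $w$ obeying
\begin{equation}\label{w}
dw=(z+h)\,w\,dt+\sqrt{\epsilon/2}\,(1+|w|^2)\,dB,\qquad 1+z=\frac{2|w|^2}{1+|w|^2},
\end{equation}
where $B$ is a planar Wiener process. Since $\ln|w|$ is harmonic, eq.\ (\ref{w}) reproduces (\ref{u}).

Eq.\ (\ref{FP}) comes from a nondegenerate diffusion on the sphere with smooth periodic coefficients. It therefore has a unique periodic probability density. This density is smooth and positive, and it attracts all others exponentially in total variation, locally uniformly in $\epsilon>0$. By uniqueness, the periodic state is invariant under
\begin{equation}\label{sym}
(z,t)\to(-z,\,t+\pi/\omega).
\end{equation}
Unless an initial condition is specified, brackets refer to this state. A bar denotes an additional average over one period.

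\section{The power spectrum}

We write $m(t)=\langle z(t)\rangle=\sum_km_ke^{ik\omega t}$. The Fourier transform of the period-averaged correlation function is
\begin{equation}\label{S}
S(\Omega)=2\pi\sum_k|m_k|^2\delta(\Omega-k\omega)+N(\Omega),\qquad
N(\Omega)=\lim_{t\to\infty}\frac1t\,{\rm Var}\int_0^te^{-i\Omega t'}z\,dt',
\end{equation}
with ${\rm Var}\,X=\langle|X-\langle X\rangle|^2\rangle$. The signal-to-noise ratio is
\begin{equation}\label{R}
R=2\pi|m_1|^2/N(\omega).
\end{equation}
Both $m_1$ and $N$ are continuous in $\epsilon$, because the relaxation is locally uniform.

\subsection{Arbitrary amplitude and frequency}

We first bound the time that the moment spends away from the poles. The noiseless equation $\dot u=\tanh u+h$ has a periodic solution $u_*(t)$, because the increment of $u$ over a period tends to $\pm2\pi/\omega$ as $u(0)\to\pm\infty$. Define
\[
\kappa=e^{\max|u_*|},\qquad v=u-u_*,\qquad y=\tanh v,\qquad q=\frac{\cosh^2u}{\cosh^2v}.
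\]
Then $\kappa^{-2}\le q\le\kappa^2$ and $1-y^2=qa$. The drift of $v$ is $\sinh v/(\cosh u\cosh u_*)$, which equals $y$ times a factor not smaller than $\kappa^{-2}$.

Consider $f=\frac12\ln(y^2+\kappa^4\epsilon)$, and put $x=y^2/(y^2+\kappa^4\epsilon)$ and $p=q/\kappa^2\le1$. By It\^o's formula, the drift of $f$ is at least
\begin{equation}
\frac{1-y^2}{\kappa^2}\,\big[x+p(1-x)(1-2x)\big]-2\epsilon qx .
\end{equation}
The square bracket is at least $p(1-2x+2x^2)\ge p/2$. The drift is thus at least $a/(2\kappa^8)-2\epsilon\kappa^2$. Now $f$ is periodic in $t$ and smooth for $-1\le z\le1$, so its drift averages to zero. Hence
\begin{equation}\label{abar}
\overline{\langle a\rangle}\le4\kappa^{10}\epsilon .
\end{equation}

Eq.\ (\ref{z}) gives $\dot m+2\epsilon m=\langle a(z+h)\rangle$. Taking the first harmonic and using (\ref{abar}), we find
\begin{equation}\label{m1}
|m_1|\le\frac{(1+h_0)\min(1,\,4\kappa^{10}\epsilon)}{\sqrt{\omega^2+4\epsilon^2}} .
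\end{equation}
Since $\kappa$ does not depend on $\epsilon$, the response vanishes both as $\epsilon\to0$ and as $\epsilon\to\infty$.

It vanishes nowhere in between. Indeed, the periodicity of the free energy $\int\psi\,(\epsilon\ln\psi-z^2/2-hz)\,dz$ gives
\begin{equation}
-\overline{\dot h\,m}=\overline{\int J^2/(a\psi)\,dz}.
\end{equation}
If $m_1$ were zero, the left-hand side would vanish and we would have $J\equiv0$. Then $\psi$ would be both stationary and proportional to $\exp[(z^2/2+h(t)z)/\epsilon]$, which is impossible. Thus $|m_1|$ attains its absolute maximum at some $0<\epsilon<\infty$, and (i) is proved.

\subsection{A ceiling below the anisotropy field}

We now combine (\ref{abar}) with a standard argument of Cram\'er--Rao type (see refs.\ \cite{DB,DS} for related uses). Let
\[
M(t)=\int_0^t\dot h\,\sqrt{a/2\epsilon}\;dW .
\]
By It\^o's formula, the signed density $\langle M(t)\,\delta(z-z(t))\rangle$ obeys eq.\ (\ref{FP}) with the additional source $-\dot h\,\partial_z(a\psi)$. So does $\partial_t\psi$. Their difference is a solution of (\ref{FP}) with zero mass, and therefore decays exponentially. It follows that
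\[
\Big\langle M(t)\int_0^te^{-i\omega t'}z\,dt'\Big\rangle=i\omega m_1t+O(1),\qquad
\langle M(t)^2\rangle\le\frac{h_0^2\omega^2\overline{\langle a\rangle}}{2\epsilon}\,t+O(1).
\]
Since $\langle M\rangle=0$, the Schwarz inequality gives $|m_1|^2\le N(\omega)h_0^2\overline{\langle a\rangle}/2\epsilon$. In particular $N(\omega)>0$, and $R\le4\pi h_0^2\kappa^{10}$.

At an extremum of $u_*$ one has $\tanh u_*=-h$. For $h_0<1$ this implies $\kappa^2\le(1+h_0)/(1-h_0)$, so that
\begin{equation}\label{ceiling}
R\le4\pi h_0^2\left(\frac{1+h_0}{1-h_0}\right)^5
\end{equation}
at all temperatures and frequencies. This is statement (ii).

\subsection{A single reversal above the anisotropy field}

From now on $h_0>1$ is fixed. The pole $z=-1$ is unstable while the phase $s=\omega t$ lies between $s_0=\arcsin(1/h_0)$ and $\pi-s_0$. The accumulated growth is measured by
\begin{equation}\label{g}
g(s)=\int_{s_0}^s(h_0\sin s'-1)\,ds',\qquad b\equiv g''(s_0)=\sqrt{h_0^2-1}.
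\end{equation}
We parametrize the temperature by a phase $\phi$:
\begin{equation}\label{param}
\epsilon=e^{-2c/\omega},\qquad c=g(\phi),\qquad \mu=h_0\sin\phi-1 .
\end{equation}
Here $\phi$ runs over the interval defined by
\begin{equation}\label{window}
s_0<\phi<\pi-s_0,\qquad \pi+2h_0\cos\phi>0 .
\end{equation}
This interval always contains $\pi/2$. The second condition follows from the first when $h_0^2\le1+\pi^2/4$.

Below, $\omega\to0$ and $L=\ln(1/\omega)$. All error bounds are deterministic and uniform for $\phi$ in a closed subinterval of (\ref{window}).

Choose $s_-\in(0,s_0)$ so close to $s_0$ that
\begin{equation}\label{choice}
2\Delta\equiv g(s_-)<c,\qquad \int_\phi^{\pi+s_-}(1+h_0\sin s)\,ds>c .
\end{equation}
This is possible because for $s_-=s_0$ the integral equals $c+\pi+2h_0\cos\phi$. The instants $t_n=(s_-+n\pi)/\omega$ divide time into half periods. We call the particle \emph{reset} at $t_n$ if
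\begin{equation}
X_n\equiv(-1)^nu(t_n)\le-(c-\Delta)/\omega .
\end{equation}

In the constant field $1+\mu$, the noiseless time of flight from the equator is
\begin{equation}\label{I}
I(u)=\int_0^u\frac{du'}{\tanh u'+1+\mu}
=\frac{\ln(1+z)}{2\mu}-\frac{\ln(1-z)}{2(\mu+2)}-\frac{\ln[1+z/(1+\mu)]}{\mu(\mu+2)} .
\end{equation}
It defines the reversal profile $\zeta(t)=\tanh I^{-1}(t)$, which increases from $-1$ to $1$. As $u\to-\infty$,
\begin{equation}\label{I0}
I(u)=\frac u\mu+I_0+o(1),\qquad I_0=\frac{\ln[2(1+\mu)/\mu]}{\mu(\mu+2)} .
\end{equation}

We now establish the following description of a half period.

\emph{There is a variable $G$, depending only on the increments of $B$ in $[t_0,t_1]$, with the Gumbel law $P(G\le x)=\exp(-e^{-x})$, for which the following holds. Put}
\begin{equation}\label{tau}
\tau=\tau_*+\frac G{2\mu},\qquad \tau_*=\frac\phi\omega-\frac1{4\mu}\ln\frac\pi{b\omega}-I_0 .
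\end{equation}
\emph{If the particle is reset at $t_0$, then with probability $1-O(\omega^4)$ it is reset at $t_1$ and}
\begin{equation}\label{path}
\sup_{t_0\le t\le t_1}|z(t)-\zeta(t-\tau)|+\int_{t_0}^{t_1}|z(t)-\zeta(t-\tau)|\,dt=o(1).
\end{equation}

To prove this, let $\Lambda(t)=g(\omega t)/\omega$, $t_m=(s_0+\phi)/2\omega$ and $t_e=(\pi-s_0)/\omega$. Let $t_a$ be the first time at which $|w|=\omega^4$, that is, $u=-4L$. Put $u_c=(c-\Delta/2)/\omega$ and introduce the martingales
\begin{align*}
Z(t)&=\sqrt{\epsilon/2}\int_{t_0}^te^{-\Lambda}dB,\\
Z'(t)&=\sqrt{\epsilon/2}\int_{t_0}^{\min(t,t_a)}e^{-\Lambda}|w|^2dB,\\
Q(t)&=\sqrt{2\epsilon}\int_{t_0}^t{\bf 1}_{\{|u|\le u_c\}}\cosh u\,dW .
\end{align*}
The vector $Z(t_e)$ is an isotropic Gaussian. By Laplace's method,
\begin{equation}\label{nu}
\nu^2\equiv\langle|Z(t_e)|^2\rangle=\epsilon\int_{t_0}^{t_e}e^{-2\Lambda}dt=\epsilon\sqrt{\pi/b\omega}\,[1+o(1)] .
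\end{equation}
The variable $e^{-G}\equiv|Z(t_e)|^2/\nu^2$ is exponential with unit mean, so $G$ has the Gumbel law.

With probability $1-O(\omega^4)$ we have simultaneously
\begin{gather}
\sup_{t\le t_e}|Z|\le L\nu,\qquad |Z(t_e)|\ge\omega^2\nu,\nonumber\\
\sup_{t_m\le t\le t_e}|Z(t)-Z(t_e)|\le\omega^4\nu,\qquad
\sup_{t\le t_e}|Z'|\le\omega^5\nu,\qquad \sup_{t\le t_1}|Q|\le\omega. \label{good}
\end{gather}
The first two bounds fail with probabilities at most $4e^{-L^2/2}$ and $\omega^4$. The other three follow from Doob's inequality. In fact, the variance of $[Z(t_e)-Z(t_m)]/\nu$ is exponentially small in $1/\omega$, we have $\langle|Z'(t_e)|^2\rangle\le\omega^{16}\nu^2$, and the coefficient of $dW$ in $Q$ is at most $\sqrt2\,e^{-\Delta/2\omega}$. We assume (\ref{good}) and follow the motion in three stages.

\emph{Growth of the seed.} By eq.\ (\ref{w}), $\xi=e^{-\Lambda}w$ satisfies, for $t\le\min(t_a,t_e)$,
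\[
\xi(t)=\xi(t_0)+Z(t)+Z'(t)+\int_{t_0}^t(1+z)\,\xi\,dt' .
\]
Here $0\le1+z\le2\omega^8$, and the reset condition gives $|\xi(t_0)|\le\sqrt\epsilon\,e^{-\Delta/\omega}$. The interval is shorter than $\pi/\omega$, so Gronwall's inequality yields $|\xi-Z|\le\omega^4\nu$.

For $t\le t_m$ we have $\omega\Lambda\le\max[2\Delta,g(\omega t_m)]<c$. Hence $|w|\le(L+1)\nu e^\Lambda$ stays exponentially small, and $t_a>t_m$. For $t_m\le t\le\min(t_a,t_e)$ we have $|\xi-Z(t_e)|\le2\omega^2|Z(t_e)|$, and therefore
\begin{equation}\label{lin}
u(t)=\frac{g(\omega t)-c}\omega+\frac14\ln\frac\pi{b\omega}-\frac G2+o(1),\qquad |G|\le4L .
\end{equation}
The right-hand side is positive at $t_e$, so $t_a<t_e$.

Setting $u=-4L$ in (\ref{lin}) gives $g(\omega t_a)-g(\phi)=O(\omega L)$. As $g$ increases on $(s_0,\pi-s_0)$ and $g'(\phi)=\mu>0$, it follows that $t_a-\phi/\omega=O(L)$. The first term of (\ref{lin}) at $t_a$ is then $\mu(t_a-\phi/\omega)+O(\omega L^2)$. With (\ref{I0}) and (\ref{tau}) we obtain
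\begin{equation}\label{taup}
\tau'\equiv t_a-I(-4L)=\tau+o(1).
\end{equation}

\emph{Reversal.} Let $t_b=t_a+L^2$. As long as $|u|\le u_c$, the function $u-Q$ has the bounded derivative $\tanh u+h$. Thus $|u|=O(L^2)<u_c$ throughout $[t_a,t_b]$. In this interval $h=1+\mu+O(\omega L^2)$, and so
\[
\frac d{dt}I(u-Q)=\frac{\tanh u+h}{\tanh(u-Q)+1+\mu}=1+O(\omega L^2).
\]
Integrating, and using $0<I'\le1/\mu$, we find
\begin{equation}\label{kink}
I(u(t))=t-\tau'+O(\omega L^4),\qquad u(t_b)\ge\mu L^2/2 .
\end{equation}

\emph{Approach to the other pole.} On $[t_b,t_1]$ we have $1+h>0$. Consider a time $t$ up to which $u$ has stayed above $4L$, so that $\tanh u\ge1-2\omega^8$. If $u(t)<u_c$, integrate (\ref{u}) from the last earlier instant at which $u=u_c$, or from $t_b$ if there is none. The noise term is an increment of $Q$. In every case,
\begin{equation}\label{reset}
u(t)\ge\min\Big\{u_c,\ \tfrac12\mu L^2+\int_{t_b}^t(1+h)\,dt'\Big\}-1 .
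\end{equation}
Hence $u$ never returns to $4L$ before $t_1$. By (\ref{choice}), $u(t_1)\ge u_c-1$, and the particle is reset at $t_1$.

Outside $[t_a,t_b]$, both $z(t)$ and $\zeta(t-\tau')$ lie within $2\omega^8$ of the same pole. Inside, they differ by $O(\omega L^4)$. This gives (\ref{path}) with $\tau'$ in place of $\tau$. The replacement of $\tau'$ by $\tau$ is allowed by (\ref{taup}), because $\dot\zeta$ is bounded and
\begin{equation}\label{shift}
\int_{-\infty}^\infty|\zeta(t-\tau)-\zeta(t-\tau')|\,dt=2|\tau-\tau'| .
\end{equation}
The description of a half period is proved.

\subsection{The spectrum and the giant resonance}

The spectrum involves infinitely many half periods, so we must also control the correlations among them. By (\ref{sym}), $X_n$ is a homogeneous Markov chain. In each half period we represent $(-1)^nz$ by eq.\ (\ref{w}), with a new independent Wiener process. This produces independent Gumbel variables $G_n$ and times $\tau_n=\tau_*+G_n/2\mu$.

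Compare an arbitrary initial state at $t_0$ with the reset state $z=-1$. Let the two copies move independently until they meet, and together afterwards, so that their order is preserved. When the lower copy is reset at $t_1$, so is the upper one. Thus any state is reset after one half period with probability $1-O(\omega^4)$. In particular, the periodic state is reset at each $t_n$ with this probability.

Next take two independent reset copies. Their Gumbel variables are independent and identically distributed. By (\ref{path}), with probability $1/2-o(1)$ the initially lower copy reaches the equator first, in which case the two paths have met. Therefore, for small $\omega$, the laws of $X_2$ arising from any two initial states differ by at most $2/3$ in total variation. After $n$ steps they differ by at most $(2/3)^{\lfloor n/2\rfloor}$.

In the periodic state, write
\begin{equation}\label{split}
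\int_{t_0}^{t_1}e^{-i\Omega t}(-1)^nz(t+n\pi/\omega)\,dt=Y_n+E_n,\qquad
Y_n=\int_{t_0}^{t_1}e^{-i\Omega t}\zeta(t-\tau_n)\,dt .
\end{equation}
By (\ref{path}), $|E_n|=o(1)$ except with probability $O(\omega^4)$, and always $|E_n|\le2\pi/\omega$. Hence $\langle|E_n|^2\rangle=o(1)$, uniformly in $\Omega$.

We use Ibragimov's inequality \cite{Ibragimov}: if $|P(A'|A)-P(A')|\le\varphi$ for all events $A$ and $A'$ determined respectively by real variables $F$ and $F'$, then $|{\rm Cov}(F,F')|\le2(\varphi\langle F^2\rangle\langle F'^2\rangle)^{1/2}$. For $E_0$ and $E_n$, the Markov property allows $\varphi=(2/3)^{\lfloor(n-1)/2\rfloor}$. Applying the inequality to real and imaginary parts gives
\begin{equation}\label{cov}
\sum_{n\ge0}|{\rm Cov}(E_0,E_n)|=o(1).
\end{equation}
The Fourier integral in (\ref{S}) is a sum of the terms (\ref{split}) multiplied by factors of unit modulus. The $Y_n$ are independent, and their variance is bounded because of (\ref{shift}). By (\ref{cov}) and the Schwarz inequality,
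\begin{equation}
N(\Omega)=\frac\omega\pi\,[{\rm Var}\,Y_0+o(1)] .
\end{equation}

To compute this variance we subtract the deterministic profile $\zeta(t-\tau_*)$ from the integrand and extend the integral to the whole line. The added part is bounded by $|G_0|/\mu$ and tends to zero for fixed $G_0$, uniformly in $\Omega$. It therefore vanishes in mean square. The extended integral is
\[
\frac{D(\Omega)}{i\Omega}\left(e^{-i\Omega\tau_0}-e^{-i\Omega\tau_*}\right),\qquad
D(\Omega)=\int_{-\infty}^\infty\dot\zeta\,e^{-i\Omega t}dt .
\]
Now $\langle e^{-ixG}\rangle=\Gamma(1+ix)$, whose squared modulus is $\pi x/\sinh\pi x$. We conclude that, uniformly in $\Omega$,
\begin{equation}\label{N}
N(\Omega)=\frac\omega\pi\left\{\frac{|D(\Omega)|^2}{\Omega^2}
\left[1-\frac{\pi\Omega/2\mu}{\sinh(\pi\Omega/2\mu)}\right]+o(1)\right\}.
\end{equation}
Since $D(0)=2$, the noise at the driving frequency is $N(\omega)=(\pi\omega/6\mu^2)[1+o(1)]$.

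Eq.\ (\ref{path}) also shows that $m$, as a function of the phase, tends in mean to a unit square wave which jumps upwards at $\phi$. The even harmonics vanish by (\ref{sym}), and for odd $k$
\begin{equation}\label{lines}
m_k=\frac{2e^{-ik\phi}}{i\pi k}+o(1).
\end{equation}
Inserting these results in (\ref{R}), we arrive at the resonance curve in parametric form,
\begin{equation}\label{curve}
\boxed{\;R=\frac{48\,(h_0\sin\phi-1)^2}{\pi^2\omega}\,[1+o(1)],\qquad
\frac{k_BT}{2K_aV_p}=e^{-2g(\phi)/\omega}.\;}
\end{equation}

The convergence is uniform on closed subintervals of (\ref{window}), and the limiting curve has a single maximum, at $\phi=\pi/2$. On any such subinterval containing $\pi/2$ in its interior, the maximum of $R$ is therefore interior for small $\omega$, and its position tends to $\pi/2$. Its height is (\ref{peak}), and it occurs at the temperature
\begin{equation}\label{Tr}
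\frac{k_BT_r}{2K_aV_p}=\exp\left\{-\frac2\omega\left[\sqrt{h_0^2-1}-\arccos\frac1{h_0}+o(1)\right]\right\}.
\end{equation}
This proves (iii).

\section{Residence times and mean first passage time}

We remain in the regime (\ref{param}), (\ref{window}). A residence in the upper well begins when $z$ first reaches $1/2$ after $t_0$, and ends when it next reaches $-1/2$. In the periodic state, eq.\ (\ref{path}) holds in two consecutive half periods with probability $1-O(\omega^4)$. Because $\zeta$ is strictly increasing, the duration of the residence is then
\begin{equation}
t_{\rm res}=\frac\pi\omega+\frac{G_1-G_0}{2\mu}+o(1).
\end{equation}
The variables $e^{-G_0}$ and $e^{-G_1}$ are independent exponentials, so $P(G_1-G_0\le x)=1/(1+e^{-x})$. Thus $t_{\rm res}-\pi/\omega$ converges in distribution to the logistic law with density
\begin{equation}\label{logistic}
\rho(x)=\frac\mu{2\cosh^2\mu x}.
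\end{equation}
All the weight lies in a single peak at half the period. The limiting law has variance $\pi^2/12\mu^2$, so the peak is narrowest at the temperature (\ref{Tr}).

Now let the particle start from $z=-1$ at $t=0$, and let $t_f$ be its first passage time at the equator. On $[0,t_0]$ we have $h-1<0$. The argument leading to (\ref{reset}), with $u$ replaced by $-u$, gives $u\le-u_c+1$ on this interval with probability $1-O(\omega^4)$. The particle is then reset at $t_0$, and by (\ref{path}) $t_f=\tau+o(1)$ except with probability $O(\omega^4)$.

Whatever its initial state, each interval $[t_{2n},t_{2n+1}]$ ends with $z>0$ with probability $1-O(\omega^4)$. Hence $\langle t_f^2\rangle=O(\omega^{-2})$, and the same is true of $\langle\tau^2\rangle$. By the Schwarz inequality, the exceptional event contributes only $O(\omega)$ to either mean. Since $\langle G\rangle$ is Euler's constant $\gamma_E$,
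\begin{equation}\label{MFPT}
\langle t_f\rangle=\frac\phi\omega-\frac1{4\mu}\ln\frac{\pi}{\omega\sqrt{h_0^2-1}}
+\frac{\gamma_E}{2\mu}-\frac{\ln[2(1+\mu)/\mu]}{\mu(\mu+2)}+o(1).
\end{equation}
The absolute error vanishes although the mean itself diverges.

\section{Discussion}

A longitudinal field exerts no torque at the poles. Noise is therefore needed for reversal even when the barrier disappears once per cycle, which is why the response (\ref{m1}) vanishes at zero temperature for every amplitude. Above the anisotropy field, the temperature sets the size of the seed and hence the phase $\phi$ of the reversal. The jitter of the reversal is inversely proportional to the growth rate $\mu$ at that phase. Resonance occurs when the noise makes the particle reverse at the crest of the field.

An adiabatic rate theory empties the well no later than the phase $s_0$ at which the barrier vanishes. The whole curve (\ref{curve}) corresponds to $\phi>s_0$. Slow driving alone therefore does not justify the adiabatic approach when $h_0>1$. Moreover, by (\ref{ceiling}), the new peak exceeds by an unbounded factor every signal-to-noise ratio attainable with a fixed amplitude below $H_K$.

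The effect tolerates a spread of sizes. Suppose the particles share $K_a$, $M_s$ and $\alpha$, and that their volumes $V_j$ have bounded ratios. By (\ref{param}), their phases $\phi_j$ differ only by $O(\omega)$. Their lines (\ref{lines}) add coherently, while their fluctuations are independent. The signal-to-noise ratio of the total moment is then (\ref{curve}) multiplied by $(\sum V_j)^2/\sum V_j^2$.

For orientation, take $K_a=10^5$ erg/cm$^3$, $M_s=400$ emu/cm$^3$, $\alpha=0.1$ and a diameter of $2\times10^{-6}$ cm. Then $H_K=500$ Oe, $t_u\simeq1.1\times10^{-9}$ s and $K_aV_p/k_B\simeq3\times10^3$ K. A field of 750 Oe at 10 MHz has $h_0=1.5$ and $\omega\simeq0.07$. The leading terms of (\ref{Tr}) and (\ref{peak}) give $T_r\sim2$ K and $R_r\sim17$. These figures are only indicative, since we have not evaluated the corrections at finite $\omega$.

The results have two limitations. First, they rely on axial symmetry. We expect a tilt of the field to replace the thermal seed by a deterministic one once it becomes comparable with the thermal angle $\sqrt\epsilon$, which is about one degree in the example. Second, (\ref{peak}) is proved to be the maximum of $R$ within closed subintervals of (\ref{window}). We do not claim that it is the absolute maximum over all temperatures. For $h_0^2>1+\pi^2/4$, in particular, the colder range where the second condition in (\ref{window}) fails remains to be analyzed.

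\end{document}
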